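\documentclass[a4paper,USenglish]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{amsmath,amssymb}

\newcommand{\XL}{\textsf{XL}}
\newcommand{\PSP}{\textsf{PSPACE}}
\newcommand{\WordRec}{\textsc{Word-Rec}}
\newcommand{\TapeRec}{\textsc{Tape-Rec}}
\newcommand{\PathRec}{\textsc{Path-Tape-Rec}}
\newcommand{\Z}{\mathbb{Z}}

\title{A direct hardness proof for dominating set reconfiguration on graphs of small pathwidth}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A direct hardness proof for dominating set reconfiguration}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Parameterized complexity and exact algorithms}
\keywords{reconfiguration, dominating set, token sliding, pathwidth, XL}

\begin{document}
\maketitle

\begin{abstract}
A set of vertices of a graph is dominating if every other vertex has a neighbor in it. Given tokens placed on a dominating set, the TS-DSR problem asks whether they can be slid along edges, one at a time, to a prescribed position without ever leaving a vertex undominated.

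Bousquet, Deschamps, Mary, Mouawad and Pierron proved that TS-DSR and its connected variant are \PSP-complete, and \XL-complete parameterized by the number of tokens plus the feedback vertex set number, on $7$-degenerate graphs of treewidth at most $12$ and pathwidth at most $18$. Their proof is a chain of reductions through several tape reconfiguration problems.

We give a short proof that starts from Turing machines and uses a single construction and a single invariant. It yields $5$-degenerate graphs of pathwidth at most $9$. A small modification shows that tape reconfiguration is \XL-complete when all tapes are paths, a case they left open.
\end{abstract}

\section{Introduction}

In \emph{combinatorial reconfiguration}, one is given two solutions of a problem and asks whether a sequence of small changes leads from one to the other through solutions only. Equivalently, one asks whether they lie in the same component of the \emph{configuration graph}, whose vertices are the solutions and whose edges are the allowed changes. See~\cite{survey} for a survey.

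Here the solutions are the \emph{dominating sets} of a graph $G$, that is, the sets $D$ with $N[D]=V(G)$. We think of each vertex of $D$ as carrying a token. In \textsc{Dominating Set Reconfiguration} (DSR), a step moves one token, either along an edge (\emph{token sliding}, TS) or to an arbitrary vertex (\emph{token jumping}, TJ). In the connected variant (CDSR), all the sets must also induce connected subgraphs.

\subparagraph*{Jumping and sliding on sparse graphs.}
Parameterized by the number of tokens, both TJ-DSR and TS-DSR are \XL-complete on general graphs~\cite{BGS}. On sparse graphs the two rules differ. TJ-DSR is fixed-parameter tractable on biclique-free graphs~\cite{LMPRS}, and hence on graphs of bounded treewidth. In contrast, Bousquet, Deschamps, Mary, Mouawad and Pierron~\cite[Theorem~5]{tape} proved that TS-DSR and TS-CDSR are \PSP-complete, and \XL-complete parameterized by the number of tokens plus the feedback vertex set number, on $7$-degenerate graphs of treewidth at most $12$ and pathwidth at most $18$. We give a simpler proof of their theorem, with smaller constants.

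\begin{theorem}\label{thm:main}
TS-DSR and TS-CDSR are \PSP-complete, and \XL-complete parameterized by the number of tokens plus the feedback vertex set number, on $5$-degenerate graphs of pathwidth (and hence treewidth) at most $9$.
\end{theorem}

The proof in~\cite{tape} starts from the hardness of a partitioned version of TJ-DSR~\cite{BGS}. It encodes this problem with synchronized tapes, removes the synchronization, and then passes to dominating sets, while tracking a special kind of decomposition through each step. We write a Turing machine as a set of rewriting rules and build the final graph directly from the rules. No earlier hardness result is used.

\subparagraph*{Related work.}
Following Wrochna~\cite{Wrochna}, TS-DSR was known to be \PSP-complete for some unspecified bound on the bandwidth~\cite{BDO}. Independently of~\cite{tape}, Dirks and Vigny~\cite{DV} proved the weaker \textsf{W[2]}-hardness of TS-DSR on graphs of treewidth $9$ and pathwidth $13$. For independent sets, token sliding was recently shown to be \textsf{NP}-hard at treewidth four~\cite{AHMS}, and \PSP-complete at treewidth two~\cite{tw2} and on outerplanar graphs of pathwidth at most five~\cite{outer}. In view of these results, we do not claim that $9$ is a record for \PSP-hardness alone.

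Several of our ingredients are borrowed. The tapes, the letters and the guards that confine tokens to tapes come from~\cite{tape}. Keeping two tokens in step with three letters that repeat modulo $3$ appears in both~\cite{tape} and~\cite{DV}. Our invariant is a height function, of the kind used for $3$-colorings in~\cite{CHJ} and for tokens in~\cite{DV,AHMS}. Testing a bounded counter by pushing it against its bounds is standard, see~\cite{FJ}. Length-preserving rewriting is also the starting point of~\cite{Wrochna}. Our contribution is the way these are assembled, which we describe next.

\section{Technical overview of our results}

\subsection{Word reconfiguration}

We write $[a,b]$ for the set of integers from $a$ to $b$. A \emph{word} is an element $w$ of $[0,n]^k$, and its entries are \emph{symbols}. A \emph{rule} is a tuple $\rho=(j,\alpha,\beta,\alpha',\beta')$ consisting of a position $j\in[1,k-1]$ and four symbols. It applies to the words with $(w_j,w_{j+1})=(\alpha,\beta)$, and replaces these two symbols by $(\alpha',\beta')$.

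\medskip\noindent
\textsc{Word Reconfiguration} (\WordRec)\\
\textbf{Input:} Integers $n\ge1$ and $k\ge2$ in unary, a non-empty set of rules, and two words $s,t$.\\
\textbf{Parameter:} $k$.\\
\textbf{Output:} Yes if $s$ can be turned into $t$ by applying rules, each forwards or backwards.
\medskip

This problem is little more than a notation for Turing machines.

\begin{lemma}\label{lem:word}
\WordRec{} is \PSP-hard and \XL-hard.
\end{lemma}

\subsection{Consequences for TS-DSR and TS-CDSR}

The hardness in Theorem~\ref{thm:main} follows from Lemma~\ref{lem:word} and the next statement.

\begin{lemma}\label{lem:red}
Given an instance of \WordRec, one can compute in logarithmic space a graph $G$ and two connected dominating sets $D_s,D_t$ of size $k+2$ such that:
\begin{itemize}
\item the instance is positive if and only if $(G,D_s,D_t)$ is a positive instance of TS-DSR, and the same holds for TS-CDSR;
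\item $G$ is $5$-degenerate, has pathwidth at most $9$, and has a feedback vertex set of size $3k+4$.
\end{itemize}
\end{lemma}

The idea is to store $w_i$ as the position $3w_i$ of a token on a path, the $i$-th \emph{counter}. This token always dominates two of three special vertices $c,a_i,b_i$, where $c$ is common to all counters. Left alone, it must dominate $a_i$ and $b_i$, so it is stuck on a multiple of $3$. One more token, the \emph{control token}, can drag it along by dominating whichever vertex it misses.

The control token has one loop for each rule. The loop that rewrites $\alpha$ into $\alpha'$ drags the counter down by $3\alpha$, up by $3n$, and down by $3n-3\alpha'$. Since the counter has length $3n$, this is possible only if it started at $3\alpha$. The loop then treats the next counter in the same way. Idle counters need no attention, so each loop is attached to two consecutive counters only. This keeps the pathwidth small.

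\subsection{Consequences for token jumping and for tapes}

The construction also gives two other hardness theorems of~\cite{tape}, again with smaller constants. The first was proved there for degeneracy $5$, treewidth $13$ and pathwidth $19$.

\begin{theorem}\label{thm:tj}
TJ-CDSR is \PSP-complete, and \XL-complete parameterized by the number of tokens plus the feedback vertex set number, on $3$-degenerate graphs of pathwidth at most $9$.
\end{theorem}

The second concerns the problem \TapeRec{} of~\cite{tape}. An instance consists of an alphabet $\Sigma$ and of graphs, called \emph{tapes}, whose vertices (\emph{cells}) each contain some letters of $\Sigma$. One token per tape must be slid from a start cell to an end cell, one move at a time, so that the occupied cells always contain all of $\Sigma$ between them. The parameter is $|\Sigma|$ plus the number of tapes. The \emph{extended graph} is the union of the tapes, with one more vertex for each letter, joined to the cells containing it. In \PathRec, each tape is a path from its start cell to its end cell. This variant was shown to be \textsf{W[$*$]}-hard in~\cite{tape}, and its \XL-completeness was left open.

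\begin{theorem}\label{thm:tape}
The following problems are \PSP-complete and \XL-complete:
\begin{enumerate}
\item \TapeRec, on instances whose extended graph is $3$-degenerate and has a path decomposition of width at most $7$ in which each bag meets at most two tapes;
\item \PathRec.
\end{enumerate}
\end{theorem}

Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:tj} and~\ref{thm:tape} are proved in Section~\ref{sec:more}.

\section{Hardness results for token sliding (Proof of Theorem~\ref{thm:main})}\label{sec:main}

\subsection{Preliminaries}

A parameterized problem is in \XL{} if a deterministic machine decides it in space $f(\kappa)\log N$, where $N$ is the input length, $\kappa$ is the parameter and $f$ is computable. As in~\cite{BGS,tape}, \XL-hardness refers to \emph{PL-reductions}. These run in space $O(g(\kappa)+\log N)$ and output a parameter at most $g(\kappa)$, for some computable $g$.

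Membership is standard for all the problems in our theorems. With $\kappa$ tokens, the configuration graph is undirected, has at most $N^\kappa$ vertices, and its vertices and edges can be recognized in space $O(\kappa\log N)$. Reachability in undirected graphs is decidable in logarithmic space~\cite{Reingold}, so space $O(\kappa\log N)$ suffices. The problems are thus in \XL{} and in \PSP, and it remains to prove Lemmas~\ref{lem:word} and~\ref{lem:red}.

\subsection{From machines to words (Proof of Lemma~\ref{lem:word})}

We combine two known ideas: grouping tape cells into blocks~\cite{EST,BGS}, and letting a deterministic machine run backwards~\cite{LP}.

\begin{proof}[Proof of Lemma~\ref{lem:word}]
Let $M$ be a deterministic machine, with a read-only input tape and one work tape, that decides a problem in \XL{} (resp.\ \PSP). Fix an input of length $N\ge 2$. The used part of the work tape fits in $k\ge2$ blocks of $\lceil\log N\rceil$ cells, where $k$ is a computable function of the parameter (resp.\ a polynomial in $N$). We may assume that $M$ erases its work tape and rewinds its heads before accepting. It then has a single accepting configuration $t$, which has no successor. Let $s$ be the initial configuration.

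Write a configuration as the word formed by its $k$ blocks, in which the block under the work head is \emph{marked} with the state, the position of the input head, and the position of the work head within the block. There are $N^{O(1)}$ symbols, which we number from $0$ to $n$. The configurations are the words with exactly one marked symbol.

Create the rule $(j,\alpha,\beta,\alpha',\beta')$ whenever exactly one of $\alpha,\beta$ is marked and one step of $M$ turns two consecutive blocks $\alpha\beta$ into $\alpha'\beta'$, the head staying within them. (If there is no such rule, add one that changes nothing.) Once $k$ is known, the rules can be listed in space $O(\log N+\log k)$. Applying a rule forwards to a configuration gives its successor, and applying one backwards gives a predecessor.

Every step of $M$ is an application of a rule, so if $M$ accepts then $s$ can be turned into $t$. Conversely, call a configuration \emph{good} if the run of $M$ from it reaches $t$. Since $M$ is deterministic and $t$ has no successor, a configuration with a successor is good if and only if that successor is. Rules therefore preserve goodness in both directions. As $t$ is good, if $s$ can be turned into $t$ then $s$ is good, and $M$ accepts.
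\end{proof}

\subsection{From words to dominating sets (Proof of Lemma~\ref{lem:red})}\label{sec:red}

The graph $G$ consists of letters, of tapes $T_0,\dots,T_k$ whose vertices are called cells, and of guards.

\subparagraph*{Letters.}
Let $\Sigma=\{c,a_1,b_1,\dots,a_k,b_k\}$ be a set of $2k+1$ vertices. For $i\in[1,k]$ and an integer $x$, let $\lambda_i(x)$ be $c$, $a_i$ or $b_i$ according to whether $x$ is $0$, $1$ or $2$ modulo $3$.

\subparagraph*{Counters.}
For $i\in[1,k]$, the tape $T_i$ is a path $(i,0),(i,1),\dots,(i,3n)$. Join the cell $(i,x)$ to the two letters of $\{c,a_i,b_i\}$ other than $\lambda_i(x)$.

\subparagraph*{Control tape.}
For each rule $\rho=(j,\alpha,\beta,\alpha',\beta')$, move a point $q\in\mathbb{R}^k$ by steps of $\frac12$ as follows. It starts with $q_j=3\alpha$, $q_{j+1}=3\beta$ and all other coordinates $0$. First $q_j$ and then $q_{j+1}$ travel along
\[
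q_j:\ 3\alpha\to0\to3n\to3\alpha',
\qquad\qquad
q_{j+1}:\ 3\beta\to0\to3n\to3\beta'.
\]
Let $q^0,\dots,q^m$ be the successive positions of the point, and create a path $P_\rho=v_0\cdots v_m$. For each $r$, all coordinates of $q^r$ are multiples of $3$, except possibly one, say $\theta=q^r_i$. Join $v_r$ to $\lambda_i(\lfloor\theta\rfloor)$ and $\lambda_i(\lceil\theta\rceil)$; see Table~\ref{tab}. If $q^r\in(3\Z)^k$, then the choice of $i$ is irrelevant and $v_r$ is joined to $c$ only. This is the case for $v_0$ and $v_m$. The tape $T_0$ is obtained by merging both ends of all the paths $P_\rho$ into one cell $h$, the \emph{hub}.

\begin{table}[ht]
\centering
\caption{The letters adjacent to a cell, in terms of its position along coordinate $i$. The pattern has period $3$.}\label{tab}
\begin{tabular}{l|ccccccc}
position & $0$ & $1/2$ & $1$ & $3/2$ & $2$ & $5/2$ & $3$\\ \hline
counter cell & $a_i,b_i$ & & $b_i,c$ & & $c,a_i$ & & $a_i,b_i$\\
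control cell & $c$ & $c,a_i$ & $a_i$ & $a_i,b_i$ & $b_i$ & $b_i,c$ & $c$
\end{tabular}
\end{table}

\subparagraph*{Guards.}
For $i\in[0,k]$, add a vertex $x_i$ joined to all cells of $T_i$. Add a vertex $y$ joined to the cells of all tapes, and a vertex $z$ joined to $y$ only.

\medskip
For a cell $v$ of $T_0$ and $p\in[0,3n]^k$, let
\[
D(v,p)=\{y,\ v,\ (1,p_1),\dots,(k,p_k)\}.
\]
Set $D_s=D(h,3s)$ and $D_t=D(h,3t)$. Each path $P_\rho$ has length between $12n$ and $36n$, and $q^r$ is easily computed from $\rho$ and $r$, so the construction takes logarithmic space.

\begin{claim}\label{cl:shape}
Every dominating set $D$ of $G$ with at most $k+2$ vertices has the form $D(v,p)$.
\end{claim}

\begin{claimproof}
The $k+2$ sets $N[z],N[x_0],\dots,N[x_k]$ are disjoint, so $D$ consists of one vertex from each. In particular it contains no letter, and the $2k+1$ letters are dominated by cells. A cell is adjacent to at most two letters, so $D$ contains $k+1$ cells, one in each tape. Finally, one cell cannot dominate the path $T_1$, which has at least four cells. Hence $y\in D$.
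\end{claimproof}

Thus two tokens never share a vertex, and every step slides one token along an edge of its own tape. The sets $D(v,p)$ are connected through $y$, so TS-DSR and TS-CDSR coincide on our instance. These sets dominate all cells and guards, so only the letters matter.

\begin{claim}\label{cl:offset}
Let $v_r$ be a cell of $P_\rho$. The set $D(v_r,p)$ is dominating if and only if there is a vector $d\in(3\Z)^k$, called the \emph{offset}, such that $\|p-q^r-d\|_\infty\le\frac12$.
\end{claim}

\begin{claimproof}
Let $i$ and $\theta$ be as in the construction of $v_r$. For $\ell\ne i$, the letters $a_\ell$ and $b_\ell$ can only be dominated by $(\ell,p_\ell)$, which dominates both if and only if $p_\ell\in3\Z$. As $q^r_\ell\in3\Z$, this is the stated condition on coordinate $\ell$.

Suppose that this holds for all $\ell\neq i$, so that none of these cells dominates $c$. Among $c,a_i,b_i$, the cell $(i,p_i)$ misses exactly $\lambda_i(p_i)$. This letter is adjacent to $v_r$ if and only if $p_i$ is congruent to $\lfloor\theta\rfloor$ or $\lceil\theta\rceil$ modulo $3$. As $\lfloor\theta\rfloor$ and $\lceil\theta\rceil$ are the only integers within $\frac12$ of $\theta$, this is the stated condition on coordinate $i$.
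\end{claimproof}

In particular, the dominating sets of size $k+2$ that contain $h$ are exactly the sets $D(h,3w)$, where $w$ is a word. This includes $D_s$ and $D_t$.

\begin{claim}\label{cl:forward}
If the instance of \WordRec{} is positive, then so is $(G,D_s,D_t)$.
\end{claim}

\begin{claimproof}
Slides are reversible, so it is enough to go from $D(h,3w)$ to $D(h,3w')$ when a rule $\rho$ at position $j$ turns $w$ into $w'$. Let $d=3w-q^0=3w'-q^m$. Then $d\in(3\Z)^k$ and $d_j=d_{j+1}=0$. For even $r$, the point $d+q^r$ lies in $[0,3n]^k$. For $r=0,2,\dots,m-2$, perform the three slides
\[
D(v_r,d+q^r)\to D(v_{r+1},d+q^r)\to D(v_{r+1},d+q^{r+2})\to D(v_{r+2},d+q^{r+2}).
\]
The middle move is a slide because $q^{r+2}-q^r$ is a unit vector along one axis. All these sets are dominating by Claim~\ref{cl:offset}, with offset $d$.
\end{claimproof}

\begin{claim}\label{cl:backward}
If $(G,D_s,D_t)$ is positive, then so is the instance of \WordRec.
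\end{claim}

\begin{claimproof}
Take a reconfiguration sequence from $D_s$ to $D_t$, and let $D(h,3w)$ and $D(h,3w')$ be two successive sets in it that contain $h$. It suffices to show that $w=w'$ or that a rule turns one of these words into the other.

No counter token can slide while the control token is on $h$, since it would leave the multiples of $3$. So between the two sets, the control token walks along a single path $P_\rho$, from an end to an end. Write the sets along this walk as $D(v_r,p)$, regarding $h$ as $v_0$ or $v_m$ according to the edge used.

A slide changes $p-q^r$ by at most $1$ in each coordinate. The offsets of consecutive sets thus differ by at most $\frac12+1+\frac12<3$ in each coordinate, so \emph{the offset $d$ is constant along the walk}. At the beginning and at the end, $p-q^r$ lies in $(3\Z)^k$ and hence equals $d$.

If the walk ends where it began, this gives $w=w'$. Otherwise $\{3w,3w'\}=\{d+q^0,d+q^m\}$, and the walk visits every cell of $P_\rho$. Let $j$ be the position of $\rho$. At a cell with $q^r_j=0$, the bound $p_j\ge0$ gives $d_j\ge-\frac12$. At a cell with $q^r_j=3n$, the bound $p_j\le3n$ gives $d_j\le\frac12$. So $d_j=0$, and likewise $d_{j+1}=0$. This says that $\rho$ turns the word $(d+q^0)/3$ into the word $(d+q^m)/3$.
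\end{claimproof}

\begin{claim}\label{cl:width}
$G$ is $5$-degenerate, has pathwidth at most $9$, and has a feedback vertex set of size $3k+4$.
\end{claim}

\begin{claimproof}
Deleting the $3k+4$ vertices of $\Sigma\cup\{h,y,x_0,\dots,x_k\}$ leaves a disjoint union of paths.

For the pathwidth, let $S=\{y,x_0,h,c\}$. Start with the bag $\{y,z\}$. Then, for $i=1,\dots,k$ in turn, list:
\begin{itemize}
\item the bags $S\cup\{a_i,b_i,x_i\}\cup e$, where $e$ runs through the edges of $T_i$ in order;
\item for each rule $\rho$ at position $i$, the bags $S\cup\{a_i,b_i,a_{i+1},b_{i+1}\}\cup e$, where $e$ runs through the edges of the path $v_1\cdots v_{m-1}$ of $P_\rho$ in order.
\end{itemize}
Every edge lies in a bag, every vertex lies in consecutive bags, and bags have size at most $10$.

For the degeneracy, delete first the inner cells $v_r$ with $r$ even, which have two tape neighbors and one letter. Then delete those with $r$ odd, and then the cells of each counter in order. Each of these has two letters and at most one remaining tape neighbor. Counting its two guards, every cell has degree at most $5$ when it is deleted. The remaining edges $hc$, $hx_0$, $hy$ and $yz$ form a tree.
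\end{claimproof}

This proves Lemma~\ref{lem:red}. The number of tokens plus the feedback vertex set number is at most $4k+6$, so the reduction is a PL-reduction, and Theorem~\ref{thm:main} follows.

\section{Further hardness results (Proofs of Theorems~\ref{thm:tj} and~\ref{thm:tape})}\label{sec:more}

\subsection{Connected dominating sets under token jumping}

As in~\cite{tape}, we subdivide the tapes so that connectivity forces jumps to act as slides.

\begin{proof}[Proof of Theorem~\ref{thm:tj}]
In $G$, subdivide each tape edge once, and call the new vertices \emph{links}. Join $x_i$ to the links of $T_i$ instead of its cells, and attach a leaf $z_i$ to $x_i$. Because of the leaves, a connected dominating set contains $y$ and every $x_i$. A path from $x_i$ to $y$ inside the set continues from $x_i$ to a link of $T_i$ and then to an adjacent cell. So the connected dominating sets of size at most $3k+4$ are exactly the dominating sets $D(v,p)$ of $G$, extended by every $x_i$ and by one link adjacent to each of the $k+1$ chosen cells.

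A jump between two such sets either changes a link and keeps the cells, or moves a cell token to the other end of its link. Moreover, the link at a given cell can be changed freely. So, for any extensions of $D_s$ and $D_t$, the new instance is equivalent to $(G,D_s,D_t)$.

The feedback vertex set of Claim~\ref{cl:width} still works. So does the path decomposition, if we run it along the subdivided paths and treat $z_i$ as one more bag $S\cup\{a_i,b_i,x_i,z_i\}$ for $i\geq 1$, with a bag $\{y,x_0,z_0\}$ after the first one. Links have degree $3$. Once they are deleted, cells have degree at most $3$, and deleting the cells leaves a forest.
\end{proof}

\subsection{Tape reconfiguration}

\begin{proof}[Proof of Theorem~\ref{thm:tape}]
Let each cell of $T_0,\dots,T_k$ contain the letters adjacent to it in $G$, and take the start and end cells from $D_s$ and $D_t$. By Claim~\ref{cl:shape} and the remarks after it, this instance $I$ of \TapeRec{} is equivalent to $(G,D_s,D_t)$. Its extended graph is $G$ without the guards. In the proof of Claim~\ref{cl:width}, removing the guards takes two neighbors from each cell and two vertices from the largest bags. This proves the first item.

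For the second, we first arrange that $s=0^k$ and $t=n^k$, so that the counter tokens start and end at the ends of their paths. Add a new symbol $*$, the rule $(1,t_1,t_2,*,*)$, and the rules $(j,*,t_{j+1},*,*)$ for $j\in[2,k-1]$. These turn $t$ into $*^k$, and they do nothing if a $*$ at position $i$ is read as $t_i$. So we may replace $t$ by $*^k$. Now $s_i\neq t_i$ for all $i$, and it suffices to rename the symbols separately at each position.

Build $I$ from this instance and modify it as follows.
\begin{itemize}
\item Instead of merging all the ends of the paths $P_\rho$, chain these paths end to end into one path. Call their ends \emph{stops}. The control token starts at the first stop and ends at the last.
\item Add a new letter $g$ to every stop, and a new letter $f_i$ to every cell $(i,x)$ with $x\in3\Z$.
\item Add a tape, the \emph{switch}, which is a path \textsf{on}, \textsf{mid}, \textsf{off}, starting at \textsf{on} and ending at \textsf{off}. Its cells contain $\{f_1,\dots,f_k,g\}$, $\emptyset$ and $\{c,g\}$ respectively.
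\end{itemize}
While the switch is at \textsf{on}, the constraints are those of $I$. Otherwise, the letters $f_i$ hold all counter tokens on multiples of $3$, so none of them can move. At \textsf{mid}, the letter $g$ also forces the control token to be on a stop. Conversely, if the control token is on a stop and the counter tokens are on multiples of $3$, then all three switch positions are allowed, and at \textsf{off} the control token moves freely. Hence the switch allows the control token to pass from any stop to any other with the counters unchanged, and allows nothing else. This is the same as merging the stops into $h$, so the new instance is equivalent to $I$. It has $k+2$ tapes and $3k+2$ letters.
\end{proof}

\end{document}
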